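\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\CB}{\mathbb{C}}
\newcommand{\DB}{\mathbb{D}}
\newcommand{\TB}{\mathbb{T}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\diff}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the cogenerator theorem for $m$-isometric semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rydhe characterized the cogenerators of $2$-isometric $C_0$-semigroups by means of a Wold-type decomposition, a functional model, and local Dirichlet integrals. We give a proof which uses none of these, and which works for $m$-isometries of every order. The point is that the inverse Cayley transform of the given operator is automatically densely defined, so the Lumer--Phillips theorem applies to it directly. Rydhe's theorem on multiplication semigroups in vector-valued Dirichlet spaces, which was the main step of the original proof, then follows, with its optimal constants, from a resolvent estimate and Fatou's lemma.
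\end{abstract}

\section{Introduction}

In what follows, $\HC$ and $\EC$ are arbitrary complex Hilbert spaces. An \textit{operator} is a linear map $A$ from a subspace $D(A)\subseteq\HC$ into $\HC$. It is not assumed to be closed or densely defined. We write $\LC$ for the bounded operators on $\HC$, and $\LC_+$ for the positive bounded operators on $\EC$.

Let $m\ge1$ be an integer. Following Agler and Stankus \cite{Agler,AS}, we call $T\in\LC$ an \textit{$m$-isometry} if
\[
\beta_m(T):=\sum_{k=0}^m(-1)^{m-k}\binom mk T^{*k}T^k=0 .
\]
An operator $A$ is \textit{$m$-skew-symmetric} if
\[
\alpha_m^A(y):=\sum_{k=0}^m\binom mk\langle A^ky,A^{m-k}y\rangle=0,\quad y\in D(A^m).
\]
An \textit{$m$-isometric semigroup} is a $C_0$-semigroup $(T_t)_{t\ge0}$ of $m$-isometries. A $C_0$-semigroup is \textit{quasicontractive with parameter $w$} if $\|T_t\|\le e^{wt}$ for all $t\ge0$. If its generator $A$ has $1$ in its resolvent set, then $(A+I)(A-I)^{-1}\in\LC$ is called its \textit{cogenerator}.

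Gallardo-Guti\'errez and Partington \cite{GP} (for $m=2$) and Berm\'udez, Bonilla and Zaway \cite{BBZ} showed how to read off from the generator, or from the cogenerator, whether a given semigroup is $m$-isometric. Rydhe \cite{Rydhe} took up the question of which operators occur as generators and cogenerators. The answer for generators is the following.

\begin{thm}\label{thm:Gen}
An operator $A$ generates an $m$-isometric semigroup if and only if:
\begin{enumerate}[(i)]
\item For some $w\ge0$,
\begin{equation}\label{eq:Gen}
\Re\langle Ay,y\rangle\le w\|y\|^2,\quad y\in D(A).
\end{equation}
\item For some $\lambda>w$, the map $\lambda-A:D(A)\to\HC$ is surjective.
\item $A$ is $m$-skew-symmetric.
\end{enumerate}
In this case $A$ is closed and densely defined, and $\lambda-A$ is invertible for all $\lambda>0$. Moreover, \eqref{eq:Gen} holds for a given $w\ge0$ exactly when the semigroup is quasicontractive with parameter $w$.
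\end{thm}

This is \cite[Theorem~1.1]{Rydhe}, except that being closed and densely defined is here a conclusion, where it was there a fourth condition. That small change is what shortens the proof of the main theorem:

\begin{thm}\label{thm:CoGen}
Every $m$-isometric semigroup has a cogenerator, and is quasicontractive with some parameter. Given $w\ge0$, an operator $T\in\LC$ is the cogenerator of an $m$-isometric semigroup, quasicontractive with parameter $w$, if and only if:
\begin{enumerate}[(i)]
\item $T-I$ is injective.
\item $T$ satisfies
\begin{equation}\label{eq:CoGen}
\|Tx\|^2-\|x\|^2\le w\|(T-I)x\|^2,\quad x\in\HC.
\end{equation}
\item $T$ is an $m$-isometry.
\end{enumerate}
In this case $T-I$ has dense range.
\end{thm}

The case $m=1$ is classical \cite[Section~III.8]{SNF}. Necessity is \cite[Theorem~1.2]{Rydhe}, and sufficiency for $m=2$ is \cite[Theorem~1.3]{Rydhe}. For $m\ge3$ we know of no earlier proof of sufficiency.

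The proof of sufficiency in \cite{Rydhe} first splits off the unitary part of $T$ by Shimorin's decomposition \cite{Shimorin}. It then uses the model of Richter \cite{Richter} and Olofsson \cite{Olofsson} to represent the rest as multiplication by $z$ on a Dirichlet space $\DC_\mu^2(\EC)$. On that space, the semigroup is constructed from the operators $M_{\phi_t}$ of multiplication by
\[
\phi_t(z)=\exp\Big(t\,\frac{z+1}{z-1}\Big),
\]
whose norms are computed with local Dirichlet integrals. The density of the range of $T-I$ comes out only at the end, and Rydhe remarks on the lack of a direct proof of it.

We prove the density first. Put $A=(T+I)(T-I)^{-1}$. Then \eqref{eq:CoGen} is the same as \eqref{eq:Gen}, and $\lambda-A$ is surjective for $\lambda>0$ because the powers of $T$ grow at most polynomially. If a vector $v=(\lambda-A)y$, with $\lambda>w$, is orthogonal to $D(A)=(T-I)\HC$, then
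\[
0=\Re\langle v,y\rangle\ge(\lambda-w)\|y\|^2,
\]
so $v=0$. The Lumer--Phillips theorem now provides the semigroup.

The fact that dissipativity and surjectivity force a dense domain is classical, even in reflexive Banach spaces; see \cite[Theorem~1.4.6]{Pazy} or \cite[Corollary~II.3.20]{EN}. Our contribution is to observe that it supplies the one hypothesis of the Lumer--Phillips theorem that was missing. A related use of the Cayley transform is due to Eisner and Zwart \cite{EZ}, who translate the Hille--Yosida theorem into conditions on cogenerators in Banach spaces, with dense range as one of the conditions.

The theorem on Dirichlet spaces \cite[Theorem~1.4]{Rydhe} can now be deduced from Theorem~\ref{thm:CoGen}, reversing the original order. The notation is explained in Sections~\ref{sec:Measures} and~\ref{sec:Spaces}.

\begin{thm}\label{thm:Measures}
Let $\mu$ be an $\LC_+$-valued measure on the unit circle $\TB$. If $(M_{\phi_t})_{t\ge0}$ is a $C_0$-semigroup on $\DC_\mu^2(\EC)$, then it is $2$-isometric, has cogenerator $M_z$, and is quasicontractive with some parameter. For each $w\ge0$, the following are equivalent:
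\begin{enumerate}[(i)]
\item $(M_{\phi_t})_{t\ge0}$ is a $C_0$-semigroup on $\DC_\mu^2(\EC)$, quasicontractive with parameter $w$.
\item For all $\EC$-valued polynomials $f$,
\[
\frac1{2\pi}\int_\TB\langle\mathrm d\mu\,f,f\rangle\le w\|(I-M_z)f\|_{\DC_\mu^2(\EC)}^2 .
\]
\item The formula $\tilde\mu(E)=\int_E|1-\zeta|^{-2}\diff\mu(\zeta)$ defines an $\LC_+$-valued measure, and for all $\EC$-valued polynomials $f$,
\[
\frac1{2\pi}\int_\TB\langle\mathrm d\tilde\mu\,f,f\rangle\le w\|f\|_{\DC_\mu^2(\EC)}^2 .
\]
\end{enumerate}
In particular, the three conditions have the same optimal constant.
\end{thm}

\begin{rem}
In the statement of \cite[Theorem~1.4]{Rydhe}, the definition of $\tilde\mu$ has an extra factor $1/2\pi$, which only rescales the constant in $(iii)$. We use the normalization from the proof given there, for which the optimal constants agree.
\end{rem}

No result of \cite{Rydhe} is assumed below. Theorems~\ref{thm:Gen} and~\ref{thm:CoGen} rely only on the textbook semigroup theory recalled in Section~\ref{sec:Semigroups}. Theorem~\ref{thm:Measures} also uses the basic properties of $\DC_\mu^2(\EC)$ listed in Theorem~\ref{thm:Space}.

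Section~\ref{sec:Prelim} fixes notation and collects background. Section~\ref{sec:Gen} contains the proof of Theorem~\ref{thm:Gen}, and Section~\ref{sec:CoGen} those of Theorems~\ref{thm:CoGen} and~\ref{thm:Measures}.

\section{Notation and preliminaries}\label{sec:Prelim}

We write $\DB$ for the open unit disc. The resolvent set $\rho(A)$ consists of those $\lambda\in\CB$ for which $\lambda-A:D(A)\to\HC$ has an inverse in $\LC$. An operator with non-empty resolvent set is closed.

\subsection{$m$-isometries and the Cayley transform}

Let $T$ be an $m$-isometry. The identities $T^{*k}\beta_m(T)T^k=0$ say that the sequence $k\mapsto T^{*k}T^k$ has vanishing $m$th differences. It is therefore a polynomial in $k$, so $\|T^k\|$ grows at most polynomially, and
\begin{equation}\label{eq:Neumann}
(I-rT)^{-1}=\sum_{k=0}^\infty r^kT^k\in\LC,\quad |r|<1,
\end{equation}
with convergence in norm.

If $T\in\LC$ and $T-I$ is injective, we define the \textit{Cayley transform} $A$ of $T$ by
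\begin{equation}\label{eq:Cayley}
D(A)=(T-I)\HC,\qquad A(T-I)x=(T+I)x.
\end{equation}
Then $(A-I)(T-I)x=2x$, so $1\in\rho(A)$ and
\[
T=I+2(A-I)^{-1}=(A+I)(A-I)^{-1}.
\]
Conversely, if $A$ is any operator with $1\in\rho(A)$, then this formula defines $T\in\LC$ such that $T-I$ is injective and \eqref{eq:Cayley} holds. Thus $T$ is the cogenerator of a semigroup exactly when $T-I$ is injective and the Cayley transform of $T$ generates that semigroup.

The next identity is known \cite{BBZ,Rydhe}. The use of a polynomial identity in two variables goes back to \cite{BBZ}.

\begin{lem}\label{lem:Cayley}
If $A$ is the Cayley transform of $T$, then $D(A^m)=(T-I)^m\HC$, and
\[
\alpha_m^A\big((T-I)^mx\big)=2^m\langle\beta_m(T)x,x\rangle,\quad x\in\HC.
\]
In particular, $A$ is $m$-skew-symmetric if and only if $T$ is an $m$-isometry, and \eqref{eq:Gen} is equivalent to \eqref{eq:CoGen}, with the same $w$.
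\end{lem}

\begin{proof}
We have $D(A^m)=(A-I)^{-m}\HC=(T-I)^m\HC$, and
\[
A^k(T-I)^mx=(T+I)^k(T-I)^{m-k}x,\quad 0\le k\le m.
\]
Since $(a+1)(b-1)+(a-1)(b+1)=2(ab-1)$, the binomial theorem gives
\[
\sum_{k=0}^m\binom mk(a+1)^k(a-1)^{m-k}(b+1)^{m-k}(b-1)^k=2^m(ab-1)^m.
\]
Applying the linear functional $a^pb^q\mapsto\langle T^px,T^qx\rangle$ to both sides proves the identity. For $m=1$ and $y=(T-I)x$, it reads $\Re\langle Ay,y\rangle=\|Tx\|^2-\|x\|^2$.
\end{proof}

\subsection{$C_0$-semigroups}\label{sec:Semigroups}

We use the following standard facts \cite[Chapters~I and~II]{EN}. A $C_0$-semigroup $(T_t)_{t\ge0}$ is determined by its generator $A$, which is closed. Each $D(A^m)$ is dense and invariant under the semigroup. For $y\in D(A^m)$, the orbit $t\mapsto T_ty$ is of class $C^m$, with $k$th derivative $A^kT_ty$. There are $M$ and $\omega$ such that $\|T_t\|\le Me^{\omega t}$, and any such bound implies $(\omega,\infty)\subseteq\rho(A)$. Finally, we need the Lumer--Phillips theorem \cite{LP}, applied to $A-w$:

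\begin{thm}\label{thm:LP}
Let $w\ge0$. A closed, densely defined operator $A$ generates a $C_0$-semigroup which is quasicontractive with parameter $w$ if and only if \eqref{eq:Gen} holds and $\lambda-A$ is surjective for some $\lambda>w$.
\end{thm}

\subsection{Operator measures}\label{sec:Measures}

This subsection and the next are needed only for Theorem~\ref{thm:Measures}.

An \textit{$\LC_+$-valued measure} $\mu$ assigns an operator $\mu(E)\in\LC_+$ to each Borel set $E\subseteq\TB$, in such a way that $\mu_{x,y}:E\mapsto\langle\mu(E)x,y\rangle$ is a complex measure for all $x,y\in\EC$. Let $\PC_a(\EC)$ be the space of polynomials $f=\sum_k\hat f(k)z^k$ with coefficients in $\EC$. For such $f$, put
\[
\mathrm d\mu_f(\zeta)=\sum_{k,l}\zeta^{k-l}\diff\mu_{\hat f(k),\hat f(l)}(\zeta),
\qquad
\int_\TB\langle\mathrm d\mu\,f,f\rangle=\mu_f(\TB).
\]
The measure $\mu_f$ is positive. To see this, write $f=\sum_{i=1}^nf_ie_i$, with $f_i$ scalar polynomials and $e_i\in\EC$. The densities $h_{ij}$ of $\mu_{e_i,e_j}$ with respect to $\tau=\sum_i\mu_{e_i,e_i}$ form a positive semidefinite matrix $\tau$-almost everywhere, and $\mathrm d\mu_f=\sum_{i,j}f_i\overline{f_j}h_{ij}\diff\tau$. This formula also shows that
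\begin{equation}\label{eq:Product}
\mathrm d\mu_{pf}=|p|^2\diff\mu_f\quad\text{for every scalar polynomial }p.
\end{equation}

We give $|1-\zeta|^{-2}$ the value $\infty$ at $\zeta=1$. To say that $\tilde\mu$ is an $\LC_+$-valued measure means that this function is integrable with respect to every $\mu_{x,y}$, and that there are operators $\tilde\mu(E)\in\LC_+$ with $\mathrm d\tilde\mu_{x,y}=|1-\zeta|^{-2}\diff\mu_{x,y}$. In that case $\mu(\{1\})=0$, and $\mathrm d\tilde\mu_f=|1-\zeta|^{-2}\diff\mu_f$.

\subsection{Function spaces}\label{sec:Spaces}

Let $P_\mu(z)=\frac1{2\pi}\int_\TB\frac{1-|z|^2}{|\zeta-z|^2}\diff\mu(\zeta)$, and let $\sigma$ be area measure. The space $\DC_\mu^2(\EC)$ consists of the analytic functions $f=\sum_k\hat f(k)z^k$ from $\DB$ to $\EC$ for which
\[
\|f\|_{\DC_\mu^2(\EC)}^2=\sum_{k=0}^\infty\|\hat f(k)\|^2+\frac1\pi\int_\DB\langle P_\mu(z)f'(z),f'(z)\rangle\diff\sigma(z)
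\]
is finite. The first term makes evaluation at each point of $\DB$ continuous. The following is due to Richter \cite{Richter} for $\EC=\CB$, and to Olofsson \cite{Olofsson} in general.

\begin{thm}\label{thm:Space}
The polynomials $\PC_a(\EC)$ are dense in the Hilbert space $\DC_\mu^2(\EC)$, and $M_z$ is a bounded $2$-isometry on this space.
\end{thm}

For $f\in\PC_a(\EC)$, expanding the Poisson kernel and integrating in polar coordinates gives
\[
\|f\|_{\DC_\mu^2(\EC)}^2=\sum_k\|\hat f(k)\|^2+\frac1{2\pi}\sum_{k,l}\min(k,l)\int_\TB\zeta^{k-l}\diff\mu_{\hat f(k),\hat f(l)}(\zeta).
\]
Since $\min(k+1,l+1)-\min(k,l)=1$, we recover the known formula
\begin{equation}\label{eq:Defect}
\|M_zf\|_{\DC_\mu^2(\EC)}^2-\|f\|_{\DC_\mu^2(\EC)}^2=\frac1{2\pi}\mu_f(\TB),\quad f\in\PC_a(\EC).
\end{equation}

\section{$m$-isometric semigroups}\label{sec:Gen}

We need two lemmas. The first is the classical density argument from the introduction.

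\begin{lem}\label{lem:Dense}
Suppose that $A$ satisfies \eqref{eq:Gen}, that $\lambda>w$, and that $\lambda-A$ is surjective. Then $A$ is closed and densely defined, and
\begin{equation}\label{eq:Resolvent}
(\lambda-w)\|y\|\le\|(\lambda-A)y\|,\quad y\in D(A).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:Gen}, we have $(\lambda-w)\|y\|^2\le\Re\langle(\lambda-A)y,y\rangle$ for $y\in D(A)$. This gives \eqref{eq:Resolvent}, so $\lambda\in\rho(A)$ and $A$ is closed. If $v\perp D(A)$, write $v=(\lambda-A)y$. Then $(\lambda-w)\|y\|^2\le\Re\langle v,y\rangle=0$, so $y=0$ and $v=0$.
\end{proof}

The second is essentially \cite[Theorem~2.1]{BBZ}, in the sharper form found in \cite[Section~3]{Rydhe}.

\begin{lem}\label{lem:Polynomial}
For a $C_0$-semigroup $(T_t)_{t\ge0}$ with generator $A$, the following are equivalent:
\begin{enumerate}[(a)]
\item The semigroup is $m$-isometric.
\item $A$ is $m$-skew-symmetric.
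\item There are $C_j\in\LC$ such that $T_t^*T_t=I+\sum_{j=1}^{m-1}t^jC_j$ for all $t\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y\in D(A^m)$, let $F(t)=\|T_ty\|^2$. By the Leibniz rule, $F$ is of class $C^m$, with $F^{(m)}(t)=\alpha_m^A(T_ty)$. Also, $\langle\beta_m(T_h)y,y\rangle$ is the $m$th difference of $F$ at $0$ with step $h$. If $(a)$ holds, these differences vanish. Dividing by $h^m$ and letting $h\to0^+$ gives $\alpha_m^A(y)=F^{(m)}(0)=0$, which is $(b)$.

If $(b)$ holds, then $F$ is a polynomial of degree less than $m$. With $\ell_k$ the Lagrange polynomials for the nodes $0,\dots,m-1$, we get
\[
\|T_ty\|^2=\sum_{k=0}^{m-1}\ell_k(t)\|T_ky\|^2,\quad y\in D(A^m).
\]
By density, $T_t^*T_t=\sum_k\ell_k(t)T_k^*T_k$, which gives $(c)$. Finally, $(c)$ implies $(a)$ because $m$th differences annihilate polynomials of degree less than $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Gen}}

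Suppose that $A$ satisfies $(i)$--$(iii)$. By Lemma~\ref{lem:Dense} it is closed and densely defined, so by Theorem~\ref{thm:LP} it generates a $C_0$-semigroup. This semigroup is $m$-isometric by Lemma~\ref{lem:Polynomial}.

For the converse we argue as in \cite{Rydhe}. Let $A$ generate an $m$-isometric semigroup. Lemma~\ref{lem:Polynomial} gives $(iii)$, and the bound
\[
\|T_t\|^2\le1+\sum_{j=1}^{m-1}t^j\|C_j\|.
\]
The right-hand side is $O(e^{\varepsilon t})$ for each $\varepsilon>0$, so $(0,\infty)\subseteq\rho(A)$. Hence $(ii)$ holds for every $w\ge0$, and Theorem~\ref{thm:LP} shows that \eqref{eq:Gen} is equivalent to quasicontractivity with parameter $w$. If $w$ is so large that $\|C_j\|\le(2w)^j/j!$ for each $j$, then $\|T_t\|^2\le e^{2wt}$. This proves $(i)$. \qed

\section{$m$-isometric cogenerators}\label{sec:CoGen}

\subsection{Proof of Theorem~\ref{thm:CoGen}}

Suppose that $T$ satisfies $(i)$--$(iii)$, and let $A$ be its Cayley transform. By Lemma~\ref{lem:Cayley}, $A$ is $m$-skew-symmetric and satisfies \eqref{eq:Gen}. For $\lambda>w$, the definition \eqref{eq:Cayley} gives
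\begin{equation}\label{eq:Factor}
(\lambda-A)(T-I)=-(\lambda+1)(I-rT),\qquad r=\frac{\lambda-1}{\lambda+1}\in(-1,1).
\end{equation}
The right-hand side is invertible by \eqref{eq:Neumann}, so $\lambda-A$ is surjective. By Theorem~\ref{thm:Gen}, $A$ generates an $m$-isometric semigroup, quasicontractive with parameter $w$. Its cogenerator is $T$, and $(T-I)\HC=D(A)$ is dense.

Conversely, let $A$ generate an $m$-isometric semigroup. By Theorem~\ref{thm:Gen}, the semigroup is quasicontractive and $1\in\rho(A)$. Thus the cogenerator $T$ exists, and $T-I$ is injective. By the same theorem, $A$ is $m$-skew-symmetric, and satisfies \eqref{eq:Gen} whenever $w$ is a parameter of quasicontractivity. Lemma~\ref{lem:Cayley} turns these properties into $(iii)$ and $(ii)$. \qed

\begin{rem}
The density of $(T-I)\HC$ follows from \eqref{eq:Factor} and Lemma~\ref{lem:Dense} before any semigroup is constructed. This is a direct proof of the kind sought in \cite{Rydhe}. Both the density and the existence of the semigroup use condition $(iii)$ only through \eqref{eq:Neumann}. They therefore hold for every $T\in\LC$ of spectral radius at most $1$ which satisfies $(i)$ and $(ii)$.
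\end{rem}

\subsection{Proof of Theorem~\ref{thm:Measures}}

Let $\HC=\DC_\mu^2(\EC)$ and $T=M_z$. Then $T$ is a $2$-isometry, and $T-I$ is injective. The Cayley transform $A$ of $T$ is multiplication by $a(z)=(z+1)/(z-1)$. Its domain contains every $f\in\HC$ with $af\in\HC$, because $f=\frac12(z-1)(af-f)$. We first identify the only semigroup that $A$ can generate.

\begin{lem}\label{lem:Identify}
The operator $A$ generates a $C_0$-semigroup if and only if $(M_{\phi_t})_{t\ge0}$ is a $C_0$-semigroup on $\HC$. In that case the two semigroups coincide.
\end{lem}

\begin{proof}
Suppose that $A$ generates $(T_t)_{t\ge0}$. For $f\in D(A)$ and $z\in\DB$, the function $u(t)=(T_tf)(z)$ satisfies $u'=a(z)u$ and $u(0)=f(z)$. Hence $(T_tf)(z)=\phi_t(z)f(z)$. This extends to all $f\in\HC$ by density and the continuity of point evaluations.

Suppose instead that $(M_{\phi_t})_{t\ge0}$ is a $C_0$-semigroup, with generator $B$. Evaluating difference quotients at points of $\DB$ gives $Bf=af$ for $f\in D(B)$, so $A$ extends $B$. For large $\lambda>0$, the map $\lambda-B$ is surjective, while its extension $\lambda-A$ is injective since $\Re a<0$ on $\DB$. Thus $A=B$.
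\end{proof}

If $(M_{\phi_t})_{t\ge0}$ is a $C_0$-semigroup, then its cogenerator is $T$, by Lemma~\ref{lem:Identify}. It is $2$-isometric by Lemmas~\ref{lem:Cayley} and~\ref{lem:Polynomial}, and hence quasicontractive by Theorem~\ref{thm:CoGen}. It remains to prove the equivalences.

\begin{proof}[$(i)\Leftrightarrow(ii)$]
By \eqref{eq:Defect} and the density of polynomials, $(ii)$ says that $T$ satisfies \eqref{eq:CoGen}. By Theorem~\ref{thm:CoGen} and Lemma~\ref{lem:Identify}, this is equivalent to $(i)$.
\end{proof}

\begin{proof}[$(iii)\Rightarrow(ii)$]
Apply $(iii)$ to $(1-z)f$. By \eqref{eq:Product} and $\mu(\{1\})=0$, we have $\tilde\mu_{(1-z)f}=\mu_f$.
\end{proof}

\begin{proof}[$(ii)\Rightarrow(iii)$]
We use the test functions $f/(1-rz)$ and Fatou's lemma, as in \cite{Rydhe}, but estimate the norms by \eqref{eq:Resolvent} instead of by local Dirichlet integrals.

As just noted, $T$ satisfies \eqref{eq:CoGen}, so $A$ satisfies \eqref{eq:Gen}. Let $f\in\PC_a(\EC)$ and $\lambda>w$. With $r$ as in \eqref{eq:Factor}, put $g=(I-rT)^{-1}f$. Then $(\lambda-A)(T-I)g=-(\lambda+1)f$, so \eqref{eq:Resolvent} gives
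\[
\|(T-I)g\|\le\frac{\lambda+1}{\lambda-w}\|f\|.
\]
The polynomials $p_n=\sum_{k\le n}(rz)^k$ converge to $(1-rz)^{-1}$ uniformly on $\TB$, and $p_nf\to g$ in $\HC$ by \eqref{eq:Neumann}. Applying \eqref{eq:Product} and \eqref{eq:Defect} to $p_nf$, letting $n\to\infty$, and then using \eqref{eq:CoGen}, we obtain
\[
\frac1{2\pi}\int_\TB\frac{\mathrm d\mu_f(\zeta)}{|1-r\zeta|^2}
=\|Tg\|^2-\|g\|^2
\le w\Big(\frac{\lambda+1}{\lambda-w}\Big)^2\|f\|^2.
\]
Let $\lambda\to\infty$. Then $|1-r\zeta|^{-2}\to|1-\zeta|^{-2}$ for every $\zeta\in\TB$, including $\zeta=1$. By Fatou's lemma,
\begin{equation}\label{eq:Fatou}
\frac1{2\pi}\int_\TB\frac{\mathrm d\mu_f(\zeta)}{|1-\zeta|^2}\le w\|f\|^2,\quad f\in\PC_a(\EC).
\end{equation}
For a constant $f=x$, this reads $\int_\TB|1-\zeta|^{-2}\diff\mu_{x,x}\le2\pi w\|x\|_\EC^2$. By polarization, $|1-\zeta|^{-2}$ is integrable with respect to each $\mu_{x,y}$, and for each Borel set $E$ the form $(x,y)\mapsto\int_E|1-\zeta|^{-2}\diff\mu_{x,y}$ is positive and bounded. Hence $\tilde\mu$ is an $\LC_+$-valued measure, and \eqref{eq:Fatou} is the inequality in $(iii)$.
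\end{proof}

\end{document}
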